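\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}
\numberwithin{equation}{section}
\let\emptyset\varnothing
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tF}{\widetilde{F}}

\begin{document}

\title[Generators for the Chen--Ruan cohomology in genus $2$]{Generators for the even Chen--Ruan cohomology of moduli of pointed curves of genus $2$}
\author{Claude}
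\date{Autonomous unpublished manuscript}
\subjclass{14H10 14N35}

\begin{abstract}
A theorem of Pagani states that the even Chen--Ruan cohomology of $\Mb_{2,n}$ is generated, over the even ordinary cohomology, by the fundamental classes of the twisted sectors and by one divisor class on each bielliptic sector. We give a short proof for $n\leq 3$, and we show that the statement is false for every $n\geq 4$. The same short proof gives a corrected theorem for all $n$. It requires two further families of boundary classes, neither of which can be omitted when $n \geq 4$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Chen--Ruan cohomology of a smooth Deligne--Mumford stack is the cohomology of its inertia stack, equipped with a product that comes from degree zero Gromov--Witten theory (\cite{CR}, \cite{AGV}). One component of the inertia stack is the stack itself, and the others are called twisted sectors. Thus the Chen--Ruan cohomology is an algebra over the ordinary cohomology, and one can ask for its generators. Throughout, stacks are over $\mathbb{C}$ and cohomology has rational coefficients. The even part $H^{ev}_{CR}$ is the even cohomology of the inertia stack, with no shift in degree.

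For $\Mb_{1,n}$, Pagani showed in \cite{Pa1} that the fundamental classes of the twisted sectors generate. The case of $\Mb_2$ was studied by Spencer \cite{Sp}, and that of $\Mb_{2,n}$ by Pagani \cite{Pa2}. The main theorem of the latter paper (Theorem 6.15, in the numbering of the arXiv version) is the following statement, for all $n$.
\begin{itemize}
\item[$(G_n)$] \emph{The $H^{ev}(\Mb_{2,n})$-algebra $H^{ev}_{CR}(\Mb_{2,n})$ is generated by the fundamental classes of the twisted sectors and by the classes $\cS$, $\cS^{[n]}$, $\cS^{I_1,I_2}$ on the bielliptic sectors.}
\end{itemize}
These classes are recalled in Notation \ref{classes}. The theorem is stated there conditionally on a claim of Getzler \cite{Ge} about $H^{ev}(\Mb_{1,n})$, which has since been proved by Petersen \cite{Pe}.

Our purpose is to give a simpler proof of this theorem, as far as it is true. It cannot be proved as stated: \emph{the statement $(G_n)$ holds if and only if $n\leq 3$}. In Theorem \ref{main} we prove $(G_n)$ for $n\leq 3$, and we prove for all $n$ that one obtains a set of generators by adding two explicit families of boundary classes. In Theorem \ref{negative} we show that both families are needed for $n\geq 4$. The failure of $(G_n)$ comes down to a comparison of second Betti numbers; see Remark \ref{where}. All these results are unconditional.

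The argument of \cite{Pa2} rests on a complete list of the twisted sectors, obtained from the numerical data of cyclic coverings and from an analysis of boundary graphs. We avoid this list. We cut a curve into the pieces on which its automorphism is the identity and the pieces on which it is not. The latter have positive genus, so only four configurations occur in genus $2$.

Several ideas are taken from earlier work. Studying the pull-back to each sector, splitting off rational tails, and lifting Belorousski's necklace classes \cite{Be} to genus $2$ all come from \cite{Pa1} and \cite{Pa2}. The description of the bielliptic sector by $\Mb_{0,5}/S_3$, and the analysis of its divisors, are in \cite{Pa2}, where Petersen and Spencer are also credited. The criterion for smoothing a node together with an automorphism is standard, and sorting components by the action of the automorphism appears for instance in \cite{Ca}. We do not rely on any result of \cite{Pa1} or \cite{Pa2}.

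\subsection{Summary of the results}

In \underline{Section \ref{sec:inertia}} we divide the twisted sectors into four types (Corollary \ref{types}), and we describe their building blocks in Propositions \ref{genusone} and \ref{genustwo}.

In \underline{Section \ref{sec:product}} we compute the few Chen--Ruan products that we need (Lemma \ref{products}).

In \underline{Section \ref{sec:algebra}} we find module generators for the even cohomology of the sectors (Proposition \ref{module}), and deduce Theorem \ref{main}. We end with the counterexample, Theorem \ref{negative}.

\section{The inertia stack}\label{sec:inertia}

\subsection{Definitions and notation}

A point of the inertia stack $I(\Mb_{g,n})$ is a pair $(C,\phi)$, where $C$ is a stable pointed curve and $\phi\in\Aut(C)$. The connected components are the \emph{sectors}, and those with $\phi\neq 1$ are \emph{twisted}. We write $f\colon X\to\Mb_{g,n}$ for the forgetful map of a sector, which is finite, and $1_X$ for the fundamental class.

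The deformation space $\Def(C)$ has coordinates in which $\Aut(C)$ acts linearly. They include a smoothing parameter for each node, which transforms as the tensor product of the tangent lines to the two branches. A chart for the inertia stack at $(C,\phi)$ is $\Def(C)^\phi$. Hence every sector is smooth and irreducible. Its coarse space is projective with quotient singularities, so its cohomology satisfies Poincar\'e duality and the hard Lefschetz theorem.

In any genus, $d_S$ is the class of the divisor where a node cuts off a genus $0$ curve with set of markings $S$, and $\delta_{irr}$ is the class of the divisor of curves with a non-separating node. On $\Mb_{2,n}$, we write $\delta_S=\delta_{S^c}$ for the divisor where a node separates two genus $1$ curves, marked by $S$ and by $S^c=[n]\setminus S$. Finally $\lambda$ is the Hodge class, and the $\psi_j$ are the cotangent line classes.

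\subsection{Fixed and moving pieces}

\begin{definition}
Let $C'\subset C$ be the union of the irreducible components on which $\phi$ is the identity, and let $C''$ be the union of the others. The connected components of $C'$ are the \emph{fixed pieces} of $(C,\phi)$, and those of $C''$ are its \emph{moving pieces}. Each piece is a stable curve, once we also mark the nodes that join it to other pieces. A sector is \emph{moving} if none of its points has a fixed piece.
\end{definition}

\begin{lemma}\label{cut}
Let $(C,\phi)$ be a point of a sector $X$. Then $\phi$ restricts to an automorphism of each pointed piece $C_v$. If $X_v$ is the sector containing $(C_v,\phi|_{C_v})$, gluing defines a finite \'etale surjection
$$q\colon \tX:=\prod_v X_v\longrightarrow X .$$
If $C_v$ is fixed, then $X_v$ is a whole moduli stack of stable curves. If $C_v$ is moving, then it has positive genus and $X_v$ is a moving sector.
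\end{lemma}

\begin{proof}
At a node joining two pieces, $\phi$ is the identity on one branch, so it preserves the other. Since $\phi$ has finite order and is not the identity on the second branch, it acts non-trivially on the tangent line to that branch, hence on the smoothing parameter. So the node persists in all deformations of $(C,\phi)$, and
\begin{equation}\label{def}
\Def(C)^\phi=\prod_v\Def(C_v)^\phi .
\end{equation}
In particular, having a fixed piece is an open condition on any inertia stack $I(\Mb_{g,n})$. It is also closed, by semicontinuity of $\dim C^\phi$. So $X_v$ is moving if $C_v$ is. Now \eqref{def} applies at every point of $\tX$, so the finite map $q$ is \'etale, and therefore surjective. Finally, a stable pointed curve of genus $0$ has no non-trivial automorphisms.
\end{proof}

Thus $q^*$ is injective and $q_*$ is surjective. We call a fixed piece of genus $0$ a \emph{rational tail} if it meets the other pieces in one node, and a \emph{bridge} if it meets them in two.

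\begin{corollary}\label{types}
Apart from rational tails, the pieces of a twisted sector of $\Mb_{2,n}$ form one of the following configurations, which we call its \emph{type}:
\begin{enumerate}[\upshape (a)]
\item a moving piece of genus $2$;
\item a moving piece of genus $1$, attached to a fixed piece of genus $1$;
\item two moving pieces of genus $1$, joined by a bridge;
\item a moving piece of genus $1$, attached to both ends of a bridge.
\end{enumerate}
\end{corollary}

\begin{proof}
The graph of the pieces is connected, and each edge joins a fixed piece to a moving one. Its first Betti number and the genera of the pieces add up to $2$. If the moving pieces have total genus $2$, the graph is a tree and the fixed pieces have genus $0$, which gives (a) or (c). Otherwise there is one moving piece, of genus $1$. The remaining unit of genus is then carried by a fixed piece or by a double edge, which gives (b) or (d).
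\end{proof}

\begin{notation}
In types (b), (c) and (d), exactly one fixed piece is not a rational tail. We write $P\subset[n]$ for the set of its markings, and $\bullet$ (in type (b)) or $\bullet,\circ$ (for a bridge) for its points of attachment. On the corresponding factor of $\tX$ we put $b_S:=d_{S\cup\{\bullet\}}$. Here $\emptyset\neq S\subset P$, and $S\neq P$ in the case of a bridge.
\end{notation}

\subsection{The moving sectors}

\begin{lemma}\label{moving}
Let $Y$ be a moving sector of $\Mb_{g,k}$, with $g=1$ or $2$.
\begin{enumerate}[\upshape (1)]
\item No node of a curve in $Y$ cuts off a subcurve of genus $0$.
\item The forgetful map from $Y$ to $\Mb_{1,1}$ (resp. $\Mb_2$) is finite, and forgetting markings does not change the order of $\phi$.
\item If $\phi$ has order $2$, the general curve in $Y$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a subcurve is determined by its markings. So $\phi$ would preserve it, and would be the identity on it.

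(2) The map $\Mb_{g,k}\to\Mb_{g,k-1}$ is the universal curve, so it is injective on automorphism groups. A point of $Y$ above a given curve consists of an automorphism of that curve without fixed pieces, and one of its finitely many fixed points. We conclude by induction on $k$.

(3) If $\phi$ fixes a node, it either exchanges the two branches or acts by $-1$ on both tangent lines. In both cases the smoothing parameter is invariant. Two nodes exchanged by $\phi$ can be smoothed simultaneously.
\end{proof}

\begin{proposition}\label{genusone}
Let $Y$ be a moving sector of $\Mb_{1,k}$. Its general point is an elliptic curve on which $\phi$ is multiplication by some $\zeta\in(\mu_4\cup\mu_6)\setminus\{1\}$, and $Y$ is determined by $\zeta$ and $k$. The coarse space of $Y$ is $\mathbb{P}^1$ if $\zeta=-1$, and a point otherwise. The classes $1$ and $\lambda_Y:=\lambda|_Y$ span $H^*(Y)$.
\end{proposition}

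\begin{proof}
If $\phi$ has order at least $3$, the image of $Y$ in $\Mb_{1,1}$ is the curve with $j=0$ or $j=1728$. So Lemma \ref{moving} shows that the general curve is smooth in all cases. Take the first marking as the origin. The markings then lie in $\ker(1-\zeta)$.

If $\zeta=-1$, all these pointed curves arise as double coverings of $\mathbb{P}^1$ with ordered branch points. So there is only one sector, and it is a curve dominated by $\mathcal{M}_{0,4}$. It covers $\Mb_{1,1}$, hence $\lambda_Y\neq0$. If $\zeta\neq-1$, the curve is unique and $\ker(1-\zeta)$ has at most three points. Every permutation of them is induced by a map $x\mapsto\pm x+t$ with $t\in\ker(1-\zeta)$, and these maps commute with $\phi$.
\end{proof}

In genus $2$ we use that admissible double coverings identify the coarse space of $\Mb_2$ with $\Mb_{0,6}/S_6$ (see \cite{AL}).

\begin{proposition}\label{genustwo}
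A moving sector $Y$ of $\Mb_{2,k}$ of dimension at least $2$ is one of the following:
\begin{enumerate}[\upshape (1)]
\item the hyperelliptic sector $(k\leq 6)$, with coarse space $\Mb_{0,6}/S_{6-k}$;
\item the bielliptic sector $(k\leq2)$, with coarse space $\Mb_{0,5}/S_3$, where $S_3$ permutes the first three points.
\end{enumerate}
\end{proposition}

\begin{proof}
The general curves of the two boundary divisors of $\Mb_2$ have automorphism groups $\mu_2$ and $\mu_2\times\mu_2$. So, by Lemma \ref{moving}, the general curve $C$ of $Y$ is smooth and has at least two moduli. On the hyperelliptic quotient $\mathbb{P}^1$ of $C$, we may write $\phi$ as $x\mapsto\xi x$. If $\xi=1$, then $\phi$ is the hyperelliptic involution, and the markings are Weierstrass points.

If $\xi\neq1$, having two moduli requires three orbits of branch points in $\mathbb{C}^*$. So $\xi=-1$ and, after replacing $x$ by $1/x$ if necessary,
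$$C\colon\ y^2=(x^2-p_1)(x^2-p_2)(x^2-p_3),\qquad\phi(x,y)=(-x,y).$$
These pairs are classified by $(p_1,p_2,p_3,0,\infty)\in\mathcal{M}_{0,5}/S_3$. The hyperelliptic involution commutes with $\phi$ and exchanges its two fixed points, so marking them does not change the set of isomorphism classes.

In both cases the coarse space of $Y$ is birational to the stated variety, over $\Mb_{0,6}/S_6$. It is normal and finite over $\Mb_{0,6}/S_6$, so it suffices to show that the stated variety is finite too. This is clear in case (1). In case (2), the map $\Mb_{0,5}\to\Mb_{0,6}/S_6$ takes the admissible double covering branched at the last two points, marks the six preimages of the first three, and stabilizes. It has finite fibers on $\mathcal{M}_{0,5}$. Up to the action of $S_3$, the boundary curves give the following families of genus $2$ curves:
\begin{itemize}
\item $d_{12}$ gives $y^2=(x^2-1)^2(x^2-t)$;
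\item $d_{14}$ and $d_{15}$ give $y^2=x^2(x^2-1)(x^2-t)$;
\item $d_{45}$ gives two copies of a varying elliptic curve, joined at a node.
\end{itemize}
No family is constant, so no curve is contracted and the map is finite.
\end{proof}

Isomorphisms of pairs $(C,\phi)$ respect the decomposition into pieces. Hence $q$ is an isomorphism in types (a) and (b). In type (d), the moving factor is invariant under relabelling by Proposition \ref{genusone}, so $q$ is the quotient by the involution $\sigma$ that exchanges $\bullet$ and $\circ$. We can now name the sectors and the classes that appear in the main theorem.

\begin{notation}\label{classes}\leavevmode
\begin{enumerate}[(1)]
\item A sector of type (a) is \emph{bielliptic} if its moving factor is. We denote by $\cS$ the pull-back from that factor of $\sum_{j=1}^3(d_{j4}-d_{j5})\in H^2(\Mb_{0,5})^{S_3}$. For $k=0,1,2$ these are the classes $\cS$, $\cS^{[n]}$, $\cS^{I_1,I_2}$ of \cite{Pa2}.
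\item Let $Y_\zeta$ be the twisted sector of $\Mb_{1,1}$ given by $\zeta$. The sectors of types (b) and (c) with $P=[n]$ are called $E_\zeta$ and $F_{\zeta,\eta}$; the latter require $n\geq1$. Thus
$$E_\zeta=Y_\zeta\times\Mb_{1,[n]\cup\{\bullet\}},\qquad \tF_{\zeta,\eta}=Y_\zeta\times\Mb_{0,[n]\cup\{\bullet,\circ\}}\times Y_\eta .$$
\item The \emph{chain classes} of a sector of type (d) are the classes
$$q_*(b_{S_1}\cdots b_{S_r}),\qquad r\geq 1,\quad \emptyset\neq S_1\subsetneq\dots\subsetneq S_r\subsetneq P .$$
\end{enumerate}
\end{notation}

\section{The stringy product}\label{sec:product}

\subsection{Definition}

The second inertia stack parametrizes triples $(C,g,h)$ with $g,h\in\Aut(C)$. Let $p_1,p_2,p_3$ be its maps to the inertia stack that retain $g$, $h$ and $gh$ respectively. The Chen--Ruan product is
$$\alpha*\beta=p_{3*}\big(p_1^*\alpha\cdot p_2^*\beta\cdot c_{top}(\mathcal{E})\big),$$
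where $\mathcal{E}$ is the obstruction bundle of \cite[Section 4]{CR}. We only need its rank, and only when $g$ and $h$ commute. Split the tangent space of $\Def(C)$ into lines on which $g$ and $h$ act by $e^{2\pi\ii\theta}$ and $e^{2\pi\ii\theta'}$, with \emph{angles} $\theta,\theta'\in[0,1)$. The rank formula of \cite{CR} then reads
\begin{equation}\label{rank}
\operatorname{rk}\mathcal{E}=\#\{\text{lines with }\theta+\theta'>1\}.
\end{equation}
In particular $\alpha*\beta=f^*\alpha\cdot\beta$ if $\alpha$ lies in the untwisted sector. We write $\beta\,1_X$ when we need to record that a class $\beta$ lies in the sector $X$.

\subsection{Automorphisms of elliptic tails}

By an \emph{elliptic tail} we mean an unmarked subcurve of genus $1$ that meets the rest of the curve in one point. A curve of genus $2$ has at most two. The automorphism of a point of $E_\zeta$ acts by $\zeta$ on the line that smooths the node of its elliptic tail, by $\zeta^2$ on the line that deforms the tail, and trivially on a complement. (With the opposite convention for the action, replace $\zeta$ by $\zeta^{-1}$ throughout.)

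\begin{lemma}\label{products}
The following hold, where $c$ and $c'$ stand for positive rational numbers that depend on the formula.
\begin{enumerate}[\upshape (1)]
\item Let $n\geq1$, and let $r\colon\tF_{\zeta,\eta}\to E_\zeta$ forget the automorphism of the second tail. For $\alpha\in H^{ev}(E_\zeta)$, the product $\alpha*1_{E_\eta}$ is the sum of $q_*r^*\alpha\in H^{ev}(F_{\zeta,\eta})$ and of a class, possibly zero, in $E_{\zeta\eta}$ or in the untwisted sector.
\item We have $1_{E_\ii}*1_{E_\ii}=c\,\lambda_Y1_{E_{-1}}+c'\,1_{F_{\ii,\ii}}$, where $Y=Y_{-1}$. For $n=0$, read $F_{\ii,\ii}$ as the zero-dimensional sector given by two elliptic tails, each with the automorphism $\ii$.
\item If $n\geq1$ and $\operatorname{Im}\zeta>0$, then
\begin{align*}
1_{F_{-1,-1}}*1_{E_{-1}}&=c\,b_{[n]}1_{E_{-1}},\\
1_{F_{\zeta,-1}}*1_{E_{-1}}&=c\,b_{[n]}1_{E_\zeta}+c'\,1_{F_{-\zeta,-1}},\\
1_{F_{\zeta,-1}}*1_{F_{-1,-1}}&=c\,b_{[n]}1_{E_{-\zeta}}.
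\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g$ and $h$ act on the same tail, then $gh$ is trivial or belongs to $E_{\zeta\eta}$. The triples where they act on different tails form the stack $\tF_{\zeta,\eta}$, with $p_1=r$ and $p_3=q$. There no line is moved by both $g$ and $h$, so $\mathcal{E}$ has rank $0$.

(2) All angles are at most $1/2$, so $\mathcal{E}$ has rank $0$ by \eqref{rank}. The triples where $g$ and $h$ act on the same tail map finitely onto the fiber of $E_{-1}\to\Mb_{1,1}$ over $j=1728$. The other triples map finitely onto $F_{\ii,\ii}$.

(3) Here the curve has exactly two elliptic tails. Recording an automorphism by its action on them, the products $g\cdot h$ that occur are, up to the order of the tails,
\begin{align*}
(-1,-1)\cdot(1,-1)&=(-1,1), & (\zeta,-1)\cdot(1,-1)&=(\zeta,1),\\
(\zeta,-1)\cdot(-1,1)&=(-\zeta,-1), & (\zeta,-1)\cdot(-1,-1)&=(-\zeta,1).
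\end{align*}
Now $h$ moves only lines that smooth the nodes of the tails, and on these lines all angles are at most $1/2$. So $\mathcal{E}$ has rank $0$. When $gh$ is trivial on the second tail, the image of $p_3$ is the divisor $b_{[n]}$. In the remaining case it is all of $F_{-\zeta,-1}$.
\end{proof}

\section{Generators over the ordinary cohomology}\label{sec:algebra}

We use the following published results.
\begin{itemize}
\item[(K)] (Keel \cite{Ke}.) The cohomology of $\Mb_{0,m}$ is spanned by the boundary strata, which are products of distinct divisors $d_S$. The linear relations among the $d_S=d_{S^c}$ are generated by the following ones: for distinct $i,j,k,l$, the sum of the $d_S$ with $i,j\in S$ and $k,l\notin S$ is symmetric in $i,j,k,l$. We also use the standard formula $\psi_i=\sum_{i\in S,\ j,k\notin S}d_S$.
\item[(AC)] (Arbarello--Cornalba \cite{AC}.) The classes $\lambda=\delta_{irr}/12$ and $d_S$, $|S|\geq2$, form a basis of $H^2(\Mb_{1,m})$, and
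\begin{equation}\label{psi}
\psi_j=\lambda+\sum_{S\ni j}d_S .
\end{equation}
The classes $\psi_j$, $\delta_{irr}$, $d_S$ and $\delta_S$ span $H^2(\Mb_{2,n})$.
\item[(P)] (Petersen \cite{Pe}.) The boundary strata span $H^{ev}(\Mb_{1,m})$.
\end{itemize}
The last one is the claim of Getzler on which the theorem in \cite{Pa2} is conditional. It is not used in Theorem \ref{negative}.

\subsection{Pull-backs to the twisted sectors}

If a closed boundary stratum has a preimage of the same codimension, its class pulls back to a positive combination of the components of the preimage. We use this repeatedly. We call $S\subset[n]$ \emph{proper} if $S\neq\emptyset,[n]$.

\begin{proposition}\label{module}
Let $X$ be a twisted sector of $\Mb_{2,n}$, other than the $F_{\zeta,\eta}$. As a module over $H^{ev}(\Mb_{2,n})$, the group $H^{ev}(X)$ is generated by:
\begin{enumerate}[\upshape (1)]
\item $1$ and $\cS$, if $X$ is bielliptic;
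\item $1$, $\lambda_Y$ and the $b_S$ with $S$ proper, if $X=E_\zeta$ and $Y=Y_\zeta$;
\item $1$ and the chain classes, if $X$ has type {\upshape (d)} and $|P|\geq4$;
\item $1$, in all other cases.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A\subset H^{ev}(\tX)$ be the subring of classes pulled back from $\Mb_{2,n}$. A divisor $d_S$ on the factor of a fixed piece, with $S\subset[n]$, is the preimage of the divisor $d_S$ of $\Mb_{2,n}$. So it lies in $A$. By (K), $A$ therefore contains the cohomology of the factors of the rational tails.

Now forget all markings but one on each rational tail. This maps $X$ to a sector $X'$ of the same type without rational tails, and $\tX$ is the product of $\tX'$ and the factors of the tails. By the K\"unneth formula, we may assume that there are no rational tails.

In types (b), (c) and (d), the pull-back of $\lambda$ is the sum of the $\lambda$ classes of the pieces of genus $1$. Moreover, if a moving piece with sector $Y$ carries a marking $j\in[n]$, then $\psi_j$ pulls back to $\lambda_Y$, by \eqref{psi} and Lemma \ref{moving}(1). Hence
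\begin{equation}\label{lambda}
\text{if $P\neq[n]$, then $A$ contains the $\lambda$ class of each piece of genus $1$.}
\end{equation}

\smallskip\noindent\emph{Type} (a). Since $f$ is finite, $A$ contains an ample class, and $\dim X\leq3$. By hard Lefschetz, it is enough to consider $H^2$ of the two sectors of Proposition \ref{genustwo}.

For the hyperelliptic sector, we first note that $H^2(\Mb_{0,6})$ is spanned by the $\psi_i$ and by the $d_T$ with $|T|=3$ (cf. \cite{FG}). Indeed, $\psi_i+\psi_j$ is the sum of the divisors that separate $i$ from $j$. So modulo these classes $2d_{ij}\equiv s_i+s_j$, where $s_i=\sum_{l\neq i}d_{il}$. Summing over $j\neq i$ gives $2s_i\equiv-\sum_js_j$, whence $s_i\equiv0$ and $d_{ij}\equiv0$. It follows that $H^2(X)$ is spanned by
$$\psi_1,\dots,\psi_k,\qquad\psi_1+\dots+\psi_6,\qquad\text{and the sums over the $S_{6-k}$-orbits of the $d_T$.}$$
Every rational component of an admissible double covering has at least two nodes, so stabilizing does not contract a marked component. Therefore $f^*\psi_i=\psi_i/2$ for $i\leq k$. The class $\psi_1+\dots+\psi_6$ is $S_6$-invariant, so it comes from $\Mb_2$. Finally, the preimage of $\delta_{T\cap[k]}$ is the orbit of $d_T$. Hence $H^2(X)\subset A$.

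For the bielliptic sector, $H^2(\Mb_{0,5})^{S_3}$ is spanned by the orbit sums of $d_{12}$, $d_{14}$, $d_{15}$ and $d_{45}$. Under the transposition $(45)$, the anti-invariant part is spanned by $\cS$. The invariant part has dimension at most $2$, as one sees by averaging the relation $d_{12}+d_{45}=d_{14}+d_{25}$. The map to $\Mb_{0,6}/S_6$ in the proof of Proposition \ref{genustwo} is $(45)$-invariant. It pulls back an ample class to a class of positive square, and the divisor of curves with a separating node to a positive multiple of $d_{45}$, which has negative square. These two classes are independent, so they span the invariant part. Hence $H^2(X)\subset A+\Q\cS$.

\smallskip\noindent\emph{Type} (b). Here $X=Y\times N$ with $N=\Mb_{1,P\cup\{\bullet\}}$. A \emph{necklace} is a stratum of $N$ whose graph is a cycle with at least two vertices. Every stratum of $N$ is the transverse intersection of the divisors given by its separating edges with the stratum obtained by contracting those edges. The latter is $N$, $\delta_{irr}$ or a necklace. So by (P), the ring $H^{ev}(N)$ is generated by divisors and necklaces.

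Given a necklace, form a graph of genus $2$ as follows: at the vertex carrying $\bullet$, raise the genus to $1$ and replace $\bullet$ by $[n]\setminus P$. Suppose that a curve of $X$ lies in the closed stratum of this graph. The nodes forming the cycle lie in a single piece. This cannot be the moving piece, for then the vertex of genus $1$ would contain the fixed piece and carry all the markings. So the preimage of the stratum is the product of $Y$ and the necklace. Thus necklaces lie in $A$, and since $\lambda_Y+\lambda_N\in A$, we obtain
\begin{equation}\label{ring}
H^{ev}(X)=A[\lambda_Y,\ b_S:\emptyset\neq S\subset P].
\end{equation}
If $P\neq[n]$, then $b_S$ is the preimage of $\delta_{P\setminus S}$, and \eqref{lambda} gives $H^{ev}(X)=A$.

Let $P=[n]$, so that $X=E_\zeta$. For proper $S$, the divisor $\delta_S$ meets $X$ transversally, along the disjoint union of $b_S$ and $b_{S^c}$. Pull back the class of $\delta_S$, and also the push-forward from $\delta_S$ of the $\lambda$ class of the side marked by $S$. We find
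\begin{equation}\label{two}
b_S+b_{S^c}\in A,\qquad\lambda_Yb_S+\lambda_Nb_{S^c}\in A .
\end{equation}
Put $B=A+\sum_{S\text{ proper}}Ab_S$. We have $b_Sb_T=0$ unless $S$ and $T$ are nested. If $S$ and $T$ are proper, then $S$ is not nested with both $T$ and $T^c$. So $b_Sb_T$ equals either $0$ or $b_S(b_T+b_{T^c})$, and $B$ is a ring. For $n\geq1$, formula \eqref{psi} for $\psi_1$ shows that $b_{[n]}\in B+\Q\lambda_Y$. As $\lambda_Y^2=0$, equation \eqref{ring} becomes $H^{ev}(X)=B+B\lambda_Y$. Finally,
$$2\lambda_Yb_S=(\lambda_Yb_S+\lambda_Nb_{S^c})+(b_S+b_{S^c})\lambda_Y-(\lambda_Y+\lambda_N)b_{S^c}$$
lies in $B+A\lambda_Y$ by \eqref{two}. Therefore $H^{ev}(X)=B+A\lambda_Y$.

\smallskip\noindent\emph{Type} (c). By assumption $P\neq[n]$. Say that the moving piece attached at $\bullet$ has set of markings $J\neq\emptyset$. Then $b_S$ is the preimage of $\delta_{J\cup S}$. So $A$ contains all boundary divisors of the bridge, and $A=H^*(\tX)$ by \eqref{lambda} and (K).

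\smallskip\noindent\emph{Type} (d). Here $\tX=Y\times\Mb_{0,P\cup\{\bullet,\circ\}}$ and $\lambda_Y\in A$. A stratum of the second factor is a product of classes $d_S\in A$ and of distinct, nested classes $b_S$. Applying $q_*$ and the projection formula, we see that $1$ and the chain classes generate.

Suppose $|P|\leq3$. As $\sigma$ acts trivially on $H^*(Y)$, it suffices to show that the $d_S$ with $S\subset P$ generate the ring $H^*(\Mb_{0,P\cup\{\bullet,\circ\}})^\sigma$. This is clear for $|P|\leq2$. For $P=\{1,2,3\}$, the product $d_{12}d_P$ is the class of a point. The invariant divisor classes are spanned by the $d_S$ and by $y_i=d_{i\bullet}+d_{i\circ}$. The relations $d_{i\bullet}+d_{j\circ}=d_{ij}+d_P$ give $y_i+y_j=2(d_{ij}+d_P)$ for $i\neq j$, and we can solve for the $y_i$.
\end{proof}

\subsection{The generation theorem}

\begin{theorem}\label{main}
For every $n\geq0$, the $H^{ev}(\Mb_{2,n})$-algebra $H^{ev}_{CR}(\Mb_{2,n})$ is generated by:
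\begin{enumerate}[\upshape (i)]
\item the fundamental classes of the twisted sectors, and the classes $\cS$ of the bielliptic sectors;
\item the divisor classes $b_S1_{E_\zeta}$, with $\emptyset\neq S\subsetneq[n]$;
\item the chain classes of the sectors of type {\upshape (d)} with $|P|\geq4$.
\end{enumerate}
If $n\leq3$, the classes {\upshape (i)} suffice; that is, $(G_n)$ holds.
\end{theorem}

\begin{proof}
Let $R_0$ be the subalgebra generated by (i), and let $R$ be the one generated by (i), (ii) and (iii). The class $\lambda_Y1_{E_\zeta}$ vanishes for $\zeta\neq-1$, and it lies in $R_0$ for $\zeta=-1$ by Lemma \ref{products}(2). So by Proposition \ref{module}, $R$ contains the even cohomology of all sectors other than the $F_{\zeta,\eta}$.

The map $r^*\colon H^{ev}(E_\zeta)\to H^*(\tF_{\zeta,\eta})$ is surjective by (K). Indeed, it sends $\lambda_Y$ and $\lambda_N$ to the $\lambda$ classes of the two elliptic tails, and it sends the $d_S$, and the $b_S$ with $S$ proper, to the boundary divisors of the bridge. Since $q_*$ is surjective, Lemma \ref{products}(1) gives $H^{ev}(F_{\zeta,\eta})\subset R$. This proves the first assertion.

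Let $n\leq3$. There are no classes (iii), so we must show that the classes (ii) lie in $R_0$. For $n\leq1$ there are none. For $n=2,3$, Lemma \ref{products}(3) shows that $R_0$ contains
$$f^*H^2(\Mb_{2,n})+\Q\lambda_Y+\Q b_{[n]}\subset H^2(E_\zeta)$$
for every $\zeta$. Modulo this subspace, \eqref{two} and \eqref{psi} give
$$b_{S^c}\equiv-b_S\quad(S\text{ proper}),\qquad\sum_{S\ni j,\ S\text{ proper}}b_S\equiv0\quad(j\in[n]).$$
For $n=2$ this says that $b_1\equiv b_2\equiv0$. For $n=3$ it says that each of $b_1,b_2,b_3$ is congruent to the sum of the other two. So they all vanish, and with them every $b_S$.
\end{proof}

\subsection{Necessity of the new generators}

Non-surjectivity of $f^*$ does not by itself contradict $(G_n)$, because products of twisted classes can supply the missing classes, as they did above. The next lemma controls all such products at once.

\begin{lemma}\label{obstruction}
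Let $X$ be a twisted sector, and let $X^\circ\subset X$ be the open locus where $\Aut(C)$ has order $2$. Suppose that the algebra $H^{ev}_{CR}(\Mb_{2,n})$ is generated by $1_X$ together with classes from the other sectors. Then $H^2(X)$ is spanned by $f^*H^2(\Mb_{2,n})$ and by the kernel of $H^2(X)\to H^2(X^\circ)$.
\end{lemma}

\begin{proof}
Write $\alpha_0$ and $\alpha_X$ for the components of a class $\alpha$ in the untwisted sector and in $X$. Over $X^\circ$, the only factorizations of $\phi$ are $1\cdot\phi$ and $\phi\cdot1$. Since $p_{3*}$ commutes with restriction to open substacks,
$$(\alpha*\beta)_X|_{X^\circ}=(f^*\alpha_0\cdot\beta_X+\alpha_X\cdot f^*\beta_0)|_{X^\circ}.$$
Hence the classes $\alpha$ such that $\alpha_X|_{X^\circ}$ is pulled back from $\Mb_{2,n}$ form a subalgebra. It contains all the assumed generators, so it contains $H^2(X)$.
\end{proof}

Recall that on a smooth connected stack, the kernel of restricting $H^2$ to a non-empty open substack is spanned by the divisorial components of the complement.

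\begin{theorem}\label{negative}
Let $n\geq4$. Then Theorem \ref{main} becomes false if either of the families {\upshape (ii)} and {\upshape (iii)} is omitted. In particular, $(G_n)$ is false.
\end{theorem}

\begin{proof}
Suppose that (ii) can be omitted. Then Lemma \ref{obstruction} applies to $X=E_{-1}=\Mb_{1,1}\times N$, where $N=\Mb_{1,n+1}$. A curve in $X\setminus X^\circ$ has an extra automorphism. If this moves the elliptic tail, there is a second elliptic tail, and the curve lies in $b_{[n]}$. Otherwise, either the tail has $j=0$ or $1728$, or the fixed piece has a non-trivial automorphism.

By Lemma \ref{cut}, a twisted sector of $N$ has one moving piece, say with $s$ of the $n+1$ markings and with $t$ rational tails. By Proposition \ref{genusone} its dimension is at most $1+(n+1-s)-2t$, so its codimension is at least $s+2t-1$. As $n+1>2$, the codimension is at least $2$ unless $(s,t)=(0,1)$, and in that case the image lies in $b_{[n]}$.

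Therefore the kernel of $H^2(X)\to H^2(X^\circ)$ is contained in the span of $\lambda_Y$ and $b_{[n]}$. By (AC),
$$\dim H^2(X)=2^{n+1}-n,\qquad \dim H^2(\Mb_{2,n})\leq n+1+(2^n-n-1)+2^{n-1}=3\cdot2^{n-1}.$$
So Lemma \ref{obstruction} gives $2^{n+1}-n\leq3\cdot2^{n-1}+2$, that is, $2^{n-1}\leq n+2$. This is false for $n\geq4$, which already disproves $(G_n)$.

Now suppose that (iii) can be omitted. Then Lemma \ref{obstruction} applies to the sector $X$ of type (d) with $P=[n]$ and $\zeta=-1$. Fix a general moving piece. This gives a map from $W=\Mb_{0,[n]\cup\{\bullet,\circ\}}$ to $X$. Let $V\subset H^2(W)$ be the span of the $d_S$ with $S\subset[n]$.

Outside these divisors, the bridge is a chain with a marking on every component. An automorphism of the glued curve could only reverse this chain if it had a single component, which would then contain $n\geq4$ fixed points; this is impossible. So the complement of these divisors maps to $X^\circ$. Moreover $H^2(\Mb_{2,n})$ pulls back into $V$: we have $\psi_j=\sum_{j\in S\subset[n]}d_S$ by (K), the $\delta_S$ do not meet $W$, and $\delta_{irr}$ comes from $\Mb_2$, in which $W$ maps to a point. By Lemma \ref{obstruction}, all of $H^2(X)$ pulls back into $V$. In particular $q^*q_*b_S=b_S+b_{S^c}$ lies in $V$ for every proper $S$.

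To reach a contradiction, define a linear form on $H^2(W)$ by
$$\ell(d_S)=0,\qquad\ell(b_S)=(-1)^{|S\cap\{1,2,3,4\}|}\qquad(S\subset[n]).$$
It respects the relations in (K). Indeed, if one of $1,2,3,4$ is not among $i,j,k,l$, then moving that label across the node pairs off the $b$-terms of each sum with opposite signs, so $\ell$ vanishes on the sum. If $\{i,j,k,l\}=\{1,2,3,4\}$, the three sums have the same value by symmetry. Now $\ell(V)=0$, whereas $\ell(b_S+b_{S^c})=\pm2$.
\end{proof}

\begin{remark}\label{where}
The argument for $(G_n)$ in \cite{Pa2} uses Lemma 6.9 of that paper. According to it, every divisor class on $\Mb_{1,n+1}$ is pulled back from $\Mb_{2,n}$, along the map that attaches an elliptic tail. The proof treats the divisors $d_S$ with $S\subset[n]$, but not the divisors $b_S$; for proper $S$, the pull-back of $\delta_S$ gives only the sum $b_S+b_{S^c}$. For $n=4$, the lemma would require a surjection from $H^2(\Mb_{2,4})$, of dimension at most $24$, onto $H^2(\Mb_{1,5})$, of dimension $27$. The second half of the proof above shows that Proposition 6.6 of \cite{Pa2} also fails when $n\geq4$, for a sector of type (d).
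\end{remark}

\end{document}
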